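\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\makeatletter
\renewcommand{\@seccntformat}[1]{\csname the#1\endcsname.\hspace{1em}}
\makeatother

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Wh}{\operatorname{Wh}}

\begin{document}

\title{Topological rigidity of sphere bundles via doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kreck and L\"uck proved that an oriented $S^d$-bundle, $d\ge 3$, over the circle or
over a surface of positive genus is a Borel manifold, and that it is strongly Borel
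precisely when the base is the circle. We give a short proof which does not compute
the structure set of the total space and involves no Arf invariant. A manifold of
this homotopy type contains a disc bundle over the base with aspherical complement.
By the rigidity of aspherical manifolds it is the double of this disc bundle. Applied
to a mapping torus, the same observation shows that strong rigidity fails over a
surface. We also find that all oriented $S^d$-bundles, $d\ge 3$, over aspherical
$3$-manifolds are Borel. This corrects an assertion of Kreck and L\"uck.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction and Statement of Results}

The subject of this paper is the topological rigidity of sphere bundles over
aspherical manifolds of low dimension. The total spaces are not aspherical, so the
Borel Conjecture says nothing about them directly. Kreck and L\"uck~\cite{KL}
introduced two notions of rigidity for such spaces, which we now recall.

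\begin{convention}
Manifolds are topological, closed, connected and oriented, unless they are called
smooth or are said to have boundary. Those of dimension $\le 3$ are given a smooth
structure.
\end{convention}

\begin{definition}[Borel manifolds]
Call a manifold $M$ \emph{Borel} if each orientation preserving homotopy equivalence
$f\colon N\to M$ from a manifold $N$ agrees on fundamental groups, up to conjugation,
with some orientation preserving homeomorphism $N\to M$. Call it \emph{strongly Borel}
if each such $f$ is homotopic to a homeomorphism.
\end{definition}

Our goal is a simpler proof of the first main result of that paper,
\cite[Theorem~0.6]{KL}.

\begin{theorem}[Sphere bundles over the circle and over surfaces]\label{the:main}
Let $K$ be the circle or a surface of positive genus, and let $d\ge 3$. Suppose that
the manifold $E$ is the total space of a fiber bundle $p\colon E\to K$ with fiber
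$S^d$ and arbitrary structure group. Then:
\begin{enumerate}
\item\label{main:Borel} $E$ is Borel;
\item\label{main:circle} If $K$ is the circle, $E$ is strongly Borel;
\item\label{main:surface} If $K$ is a surface, $E$ is not strongly Borel.
\end{enumerate}
\end{theorem}

The original proof, which is the only earlier one we know, has three steps. The
structure set of $E$ is computed from the Farrell-Jones Conjecture and the algebraic
surgery sequence. Over a surface, its non-trivial element is then detected by the Arf
invariant of a surgery problem which is cut out along a section by transversality.
Finally a self-homotopy equivalence is built from a framed torus, and its invariant is
calculated \cite[Sections~1--3]{KL}. We replace these steps by a single geometric
observation, which concerns the following maps.

\begin{definition}[Homotopy sphere bundles]
Let $K$ be an aspherical manifold of dimension $k\ge 1$, and let $d\ge 3$. A
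\emph{homotopy $S^d$-bundle} is a map $p\colon M\to K$ from a manifold of dimension
$k+d$ whose homotopy fiber is homotopy equivalent to $S^d$. Equivalently, $\pi_1(p)$
is bijective and the universal covering $\widetilde M$ is homotopy equivalent to $S^d$.
\end{definition}

\begin{theorem}[Linearity]\label{the:linear}
Let $p\colon M\to K$ be a homotopy $S^d$-bundle with $k\le 3\le d$. Then there are an
oriented vector bundle $V$ of rank $d+1$ over $K$, with sphere bundle
$q\colon S(V)\to K$, and an orientation preserving homeomorphism $h\colon M\to S(V)$
such that $q\circ h\simeq p$. The bundle $V$ is determined up to isomorphism by the
equation $p^*w_2(V)=w_2(M)$.
\end{theorem}

The reason is that $M$ is the union of a disc bundle $A$ over $K$ and a complement $B$
which is again aspherical. Aspherical manifolds are rigid relative to the boundary, so
$B$ is a second copy of $A$. Thus $M$ is the double of a disc bundle, and this is a
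linear sphere bundle.

Assertion~\eqref{main:Borel} of Theorem~\ref{the:main} follows at once, and
\eqref{main:circle} reduces to a statement about loops in $SO(d+1)$. For
\eqref{main:surface} we take a non-linear spherical fibration over $K\times S^1$. If
its monodromy were homotopic to a homeomorphism, the mapping torus would contradict
Theorem~\ref{the:linear}.

Two further results come at almost no cost.

\begin{theorem}[Sphere bundles over $3$-manifolds]\label{the:three}
A manifold which fibers over an aspherical $3$-manifold with fiber $S^d$, $d\ge 3$,
is Borel.
\end{theorem}

This contains \cite[Theorem~0.8~(b)]{KL}, which treats products with $d\equiv 3 \bmod 4$
and $d\ge 7$. It contradicts \cite[Theorem~0.8~(c)]{KL}, and we explain the discrepancy
in Remark~\ref{rem:correction}. The next result is the classification in
\cite[Theorem~0.18]{KL}.

\begin{theorem}[Dimension at most $5$]\label{the:five}
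Let $K$ be the circle or a surface of positive genus. Let $M$ be a manifold with
$\dim(K)<\dim(M)\le 5$, $\pi_1(M)\cong\pi_1(K)$ and $\pi_2(M)=0$. Then the classifying
map $M\to K$ is a homotopy $S^d$-bundle with $d\ge 3$. Hence $M$ is homeomorphic to
$S^1\times S^3$, to $S^1\times S^4$, or to one of the two oriented linear $S^3$-bundles
over the surface $K$, which are distinguished by $w_2$.
\end{theorem}

We do not reprove the other results of \cite{KL}, such as those on connected sums and
products of two spheres, or the criterion for strong rigidity over a $3$-manifold.

\begin{remark}[Relation to the Farrell-Jones Conjecture]
Our proof rests on the same deep input as the original one, namely topological surgery
together with the Farrell-Jones Conjecture for the fundamental group of the base. It
enters only through the standard rigidity theorem for \emph{aspherical} manifolds,
Theorem~\ref{the:rigid}, whose short derivation we include. That theorem does not by
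itself make sphere bundles rigid. It is equally valid for the base $T^4$, although
$T^4\times S^d$ is not Borel for large $d$ \cite[Theorem~0.20]{KL}. No result of
\cite{KL} is used in our proofs.
\end{remark}

\begin{remark}[Relation to earlier work]
Cutting a manifold into two thickenings of a skeleton is a classical idea. The closest
result is the recognition criterion for generalised doubles of Nagy, Nicholson and
Powell \cite[Section~1.2]{NNP}, in which the two halves are joined by an $h$-cobordism
and an arbitrary gluing map. As they point out, being an untwisted double is not a
homotopy invariant property in general. Our point is that it is one when the halves
are aspherical and rigid. Recognizing a complement by its asphericity is familiar from
the unknotting theorem in \cite[Section~11.7]{FQ}. The cohomology class in
Section~\ref{sec:fibration} is the first exotic class of Gitler and Stasheff~\cite{GS},
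a well-known source of Poincar\'e complexes which are not manifolds. Testing a
self-equivalence on its mapping torus is a standard device.
\end{remark}

\noindent The remaining sections are:\\[1mm]
\begin{tabular}{ll}
\ref{sec:rigid}. & On Aspherical Manifolds with Boundary\\
\ref{sec:doubles}. & Recognizing Doubles\\
\ref{sec:fibration}. & Constructing a Non-linear Spherical Fibration\\
\ref{sec:bundles}. & Rigidity of Sphere Bundles\\
\ref{sec:five}. & Dimension at Most $5$\\
 & References
\end{tabular}


\section{On Aspherical Manifolds with Boundary}\label{sec:rigid}

The following theorem is well known. See \cite[Section~3]{DH} and, for $n=4$,
\cite[Section~11.5]{FQ}.

\begin{theorem}[Rigidity relative to the boundary]\label{the:rigid}
Let $A$ and $B$ be compact oriented $n$-manifolds with boundary, where $A$ is homotopy
equivalent to an aspherical manifold $K$ of dimension $k\le 3$. Suppose that $n\ge 5$,
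or that $n=4$ and $K=S^1$. Then a homotopy equivalence $B\to A$ which restricts to a
homeomorphism $\partial B\to\partial A$ is homotopic relative $\partial B$ to a
homeomorphism.
\end{theorem}

\begin{proof}
The group $\pi=\pi_1(K)$ satisfies the Farrell-Jones Conjecture. That is, $\Wh(\pi)$
and $\widetilde K_m(\bbZ\pi)$ for $m\le 0$ vanish, and the assembly maps
$H_m(K;\bfL)\to L_m(\bbZ\pi)$ are bijective. For non-positively curved $K$, the only
case needed for Theorem~\ref{the:main}, see \cite{FJ} or \cite{BL}. For general
$3$-manifolds see \cite{BFL}. Since $n>k$, we have
$H_m(A;\bfL\langle 1\rangle)\cong H_m(K;\bfL)$ for $m\ge n$, where
$\bfL\langle 1\rangle$ is the $1$-connective cover. Therefore the first and the last
map of the surgery exact sequence
\[
H_{n+1}(A;\bfL\langle 1\rangle)\to L_{n+1}(\bbZ\pi)\to
\mathcal S(A \text{ rel } \partial A)\to H_n(A;\bfL\langle 1\rangle)\to L_n(\bbZ\pi)
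\]
are bijective, and the structure set in the middle is a point. For this sequence see
\cite[Theorem~18.5]{R}. It is valid for $n=4$ and $\pi=\bbZ$ by \cite[Section~11.3]{FQ}.
\end{proof}


\section{Recognizing Doubles}\label{sec:doubles}

This section contains the proof of Theorem~\ref{the:linear}. We fix a homotopy
$S^d$-bundle $p\colon M\to K$ with $k\le 3\le d$, and we write $n=k+d$ and
$\pi=\pi_1(K)$.

\begin{lemma}\label{lem:embedding}
There are an oriented vector bundle $\nu$ of rank $d$ over $K$ and an embedding of its
disc bundle $A=D(\nu)$ in $M$, with bicollared boundary, such that $p|_A$ is homotopic
to the bundle projection.
\end{lemma}

\begin{proof}
The homotopy fiber of $p$ is $(d-1)$-connected and $k\le d$. So there is a map
$i\colon K\to M$ with $p\circ i\simeq\id_K$, and $\pi_1(i)$ is bijective.

There is a smoothable open subset $U\subseteq M$ such that $(M,U)$ is $3$-connected.
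For $n=4$ take the complement of a point \cite[Section~8.2]{FQ}. For $n\ge 5$ choose a
handle decomposition \cite[Section~9.1]{FQ}, and let $U$ be the interior of the union
of the handles of index $\le 3$. It is smoothable because it has the homotopy type of
a $3$-dimensional complex and $BO\to BTOP$ is $3$-connected \cite[Essays~IV and~V]{KS}.

Deform $i$ into $U$ and then into a smooth embedding. If $n>2k$, this is general
position. The only other case is $k=d=3$. Here the Whitney trick applies: a map from a
closed connected smooth $k$-manifold, $k\ge 3$, to a smooth $2k$-manifold is homotopic
to an embedding if it is surjective on fundamental groups \cite{H}. Let $A$ be a closed
tubular neighborhood. The normal bundle $\nu$ is oriented since $K$ and $M$ are.
\end{proof}

Let $B$ be the complement of the interior of $A$, so that $M=A\cup B$ and
$A\cap B=\partial A=\partial B$.

\begin{lemma}\label{lem:complement}
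The map $p|_B\colon B\to K$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Since $d\ge 3$, the sphere bundle $\partial A$ is connected and $\partial A\to A$ is
bijective on fundamental groups. So $B$ is connected, and $\pi_1(p|_B)$ is bijective by
van Kampen's theorem. It remains to show that $\widetilde B$ is acyclic. Poincar\'e
duality and excision give
\[
H_j(\widetilde B)\cong H^{n-j}(B,\partial B;\bbZ\pi)\cong H^{n-j}(M,A;\bbZ\pi).
\]
As $p|_A$ is a homotopy equivalence, the restriction map
\[
r^m\colon H^m(M;\bbZ\pi)\to H^m(A;\bbZ\pi)\cong H^m(K;\bbZ\pi)
\]
is surjective for all $m$. Hence $H^m(M,A;\bbZ\pi)$ is its kernel. By Poincar\'e
duality the source of $r^m$ is $H_{n-m}(\widetilde M)\cong H_{n-m}(S^d)$ and the target
is $H_{k-m}(\widetilde K)$. For $m\ne k,n$ the source vanishes. For $m=k$ we have a
surjection $\bbZ\to\bbZ$, which is injective. Thus $H_j(\widetilde B)=0$ for $j\ne 0$.
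\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:linear}]
Let $i\colon K\to A$ be the zero section. By Lemma~\ref{lem:complement} the map
$i\circ p|_B\colon B\to A$ is a homotopy equivalence. Since $i\circ p|_A\simeq\id_A$,
its restriction to $\partial B=\partial A$ is homotopic to the inclusion. By homotopy
extension we get a homotopy equivalence $B\to A$ which is the identity on the boundary.
Theorem~\ref{the:rigid} replaces it by a homeomorphism $g$ with the same property. Put
$V=\nu\oplus\bbR$. We obtain a homeomorphism
\[
h=\id_A\cup\, g\colon\; M=A\cup_{\partial A}B\;\longrightarrow\;
A\cup_{\partial A}A=S(V).
\]
The maps $q\circ h$ and $p$ are homotopic on $A$. They are then homotopic on $M$,
because $\pi_1(A)=\pi_1(M)$ and $K$ is aspherical. If $h$ reverses the orientation, we
compose it with the reflection in the summand $\bbR$.

The tangent bundle of $S(V)$ is stably isomorphic to $q^*(TK\oplus V)$, and
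$w_1(K)=w_2(K)=0$ because $K$ is oriented of dimension $\le 3$. Hence
$w_2(M)=p^*w_2(V)$. This determines $w_2(V)$, since $p$ has a right homotopy inverse.
Finally $w_2$ classifies oriented vector bundles of rank $d+1$ over $K$, because
$\pi_j(BSO(d+1))$ is $0$, $\bbZ/2$, $0$ for $j=1,2,3$.
\end{proof}


\section{Constructing a Non-linear Spherical Fibration}\label{sec:fibration}

For $d\ge 3$ let $SG(S^d)$ be the monoid of self-maps of $S^d$ of degree one. Its
classifying space $BSG(S^d)$ classifies oriented fibrations with fiber $S^d$ \cite{S}.
We need two classical facts about it.

\begin{lemma}\label{lem:SG}
The inclusion $SO(d+1)\to SG(S^d)$ is bijective on $\pi_1$, and
$\pi_2(SG(S^d))\cong\bbZ/2$.
\end{lemma}

\begin{proof}
Evaluation at a base point makes the inclusion a map of fibrations over $S^d$. On the
fibers it is a map $SO(d)\to F$, where $\pi_j(F)\cong\pi_{d+j}(S^d)$ for $j\ge 1$. As
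$S^d$ is $2$-connected, the map in question on $\pi_1$ is the $J$-homomorphism
$\pi_1(SO(d))\to\pi_{d+1}(S^d)$, which is an isomorphism of groups of order two. The
boundary map $\pi_3(S^d)\to\pi_2(F)$ factors through $\pi_2(SO(d))=0$. So
$\pi_2(SG(S^d))\cong\pi_{d+2}(S^d)\cong\bbZ/2$.
\end{proof}

\begin{lemma}\label{lem:exotic}
Let $V$ be an oriented vector bundle of rank $d+1$ over a surface $K$. There is an
oriented $S^d$-fibration $\xi$ over $L=K\times S^1$ which restricts to $S(V)$ over
$K\times\{1\}$ and is not fiber homotopy equivalent to the sphere bundle of any vector
bundle.
\end{lemma}

\begin{proof}
Regard $Y=BSO(d+1)$ as a subspace of $X=BSG(S^d)$. Both spaces are simply connected,
and $\pi_3(Y)=0$. By Lemma~\ref{lem:SG} and the Hurewicz theorem, $(X,Y)$ is
$2$-connected and
\[
\bbZ/2\cong\pi_3(X)\cong\pi_3(X,Y)\cong H_3(X,Y).
\]
So there is a class $e\in H^3(X;\bbZ/2)$ which vanishes on $Y$ and is non-zero on the
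generator $\epsilon\colon S^3\to X$ of $\pi_3(X)$. Let $v\colon L\to Y$ classify the
pullback of $V$, and let $\xi$ be classified by
\[
L\longrightarrow L\vee S^3\xrightarrow{\;v\vee\epsilon\;}X,
\]
where the first map pinches off a ball disjoint from $K\times\{1\}$. Then
$\langle e(\xi),[L]\rangle=0+1\ne 0$, whereas $e$ vanishes for linear sphere bundles.
\end{proof}


\section{Rigidity of Sphere Bundles}\label{sec:bundles}

We can now deduce Theorems~\ref{the:main} and~\ref{the:three}.

\begin{proof}[Proof of Theorem~\ref{the:main}~\eqref{main:Borel} and of
Theorem~\ref{the:three}]
Let $p\colon E\to K$ be the bundle and let $f\colon N\to E$ be an orientation
preserving homotopy equivalence. Both $p$ and $p\circ f$ are homotopy $S^d$-bundles,
and $f^*w_2(E)=w_2(N)$ by Wu's formula. Hence Theorem~\ref{the:linear} provides
orientation preserving homeomorphisms $h_E\colon E\to S(V)$ and $h_N\colon N\to S(V)$
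for one and the same bundle $V$. The homeomorphism $h=h_E^{-1}\circ h_N$ satisfies
$p\circ h\simeq p\circ f$. Since $\pi_1(p)$ is bijective, $h$ and $f$ agree on
fundamental groups up to conjugation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}~\eqref{main:circle}]
By Theorem~\ref{the:linear} we may assume that $E=S^1\times S^d$ and that $p$ is the
projection. Take $f$ and $h$ as in the previous proof. Then $\phi=f\circ h^{-1}$ has
degree one and satisfies $p\circ\phi\simeq p$. So it is homotopic to a map
$(t,x)\mapsto(t,\phi_t(x))$ given by a loop $\phi_t$ in $SG(S^d)$. By
Lemma~\ref{lem:SG} this loop can be deformed into $SO(d+1)$. Thus $\phi$ is homotopic
to a homeomorphism, and so is $f=\phi\circ h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}~\eqref{main:surface}]
By Theorem~\ref{the:linear} we may assume that $E=S(V)$. Let $\xi$ be the fibration
over $L=K\times S^1$ from Lemma~\ref{lem:exotic}, and let $E(\xi)$ be its total space.
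Transport around $S^1$ defines a fiber homotopy equivalence $\phi\colon E\to E$ over
$K$, and $E(\xi)$ is homotopy equivalent to the mapping torus $T_\phi$. Since $\xi$ is
oriented, $\phi$ has degree one on the fibers and therefore preserves the orientation
of $E$.

Suppose that $\phi$ is homotopic to a homeomorphism $h$. Then $T_h$ is a manifold of
dimension $d+3$, and the composite
\[
T_h\simeq T_\phi\simeq E(\xi)\longrightarrow L
\]
is a homotopy $S^d$-bundle over the aspherical $3$-manifold $L$.
Theorem~\ref{the:linear} yields a vector bundle $W$ over $L$ and a homotopy equivalence
$E(\xi)\to S(W)$ which commutes with the projections up to homotopy. Such a map is
homotopic to a fiber homotopy equivalence \cite[Theorem~6.1]{D}. This contradicts the
choice of $\xi$, so $E$ is not strongly Borel.
\end{proof}

\begin{remark}[A correction]\label{rem:correction}
It is asserted in \cite[Theorem~0.8~(c)]{KL} that $K\times S^d$ is not Borel if $K$ is
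an aspherical $3$-manifold with $H_1(K;\bbZ/2)\ne 0$ and $d\ge 8$ is divisible by $4$.
By Theorem~\ref{the:three} this is not so. The argument there starts from a loop $g$ in
$K$ which is non-zero in $H_1(K;\bbZ/2)$. It forms a normal map from the connected sum
of $K\times S^d$ with the product of a circle and the Kervaire manifold of dimension
$d+2$, and claims that surgery turns it into a homotopy equivalence. However, the
surgery obstruction is the image under the assembly map of the non-zero class
$[g]\in H_1(K;L_{d+2}(\bbZ))\subseteq H_{d+3}(K;\bfL)$, and the assembly map is
injective. So the surgeries cannot be completed.
\end{remark}


\section{Dimension at Most $5$}\label{sec:five}

It remains to treat Theorem~\ref{the:five}. The duality argument is the one of
\cite[Section~8]{KL}.

\begin{proof}
Put $n=\dim(M)$, $k=\dim(K)$ and $\pi=\pi_1(K)$. The classifying map $M\to K$ is
$3$-connected, so it induces isomorphisms on $H^m(-;\bbZ\pi)$ for $m\le 2$. For
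$j\ge n-2$ we get
\[
H_j(\widetilde M)\cong H^{n-j}(M;\bbZ\pi)\cong H^{n-j}(K;\bbZ\pi).
\]
This group is $\bbZ$ for $j=n-k$ and zero otherwise. As $\widetilde M$ is $2$-connected
and $n>k$, we must have $n-k\ge 3$. As $n\le 5$, the computation covers every $j\ge 3$.
Hence $\widetilde M\simeq S^{n-k}$, and Theorem~\ref{the:linear} applies.
\end{proof}


\end{document}
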